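\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Law}{Law}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{AssA}{Assumption A}
\newtheorem*{AssBone}{Assumption B1}
\newtheorem*{AssBtwo}{Assumption B2}
\numberwithin{equation}{section}

\title{Ergodic rates from generalized couplings:\\ a short direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Butkovsky, Kulik and Scheutzow, which derives exponential or subexponential ergodicity of a Markov process from generalized couplings and a Lyapunov function. The proof is an induction on one additive inequality for test functions and uses no weak Harris theorem. It also removes the exponent $\delta<1$ from the rate, and it needs mixing on only one level set of the Lyapunov function.
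\end{abstract}

\section{Introduction}

Solutions of stochastic delay equations and of SPDEs often approach equilibrium weakly but not in total variation. Butkovsky, Kulik and Scheutzow \cite{BKS} found a practical criterion for the speed of this convergence. It asks for a Lyapunov function with a concave drift $\phi$, a mild mixing property on its level sets, and a family of \emph{generalized couplings}: pairs of processes which approach each other, the second of which has the correct law only up to an error in total variation. Their main result \cite[Theorem~2.5]{BKS} gives a unique invariant measure and convergence in the Wasserstein metric at the rate $\phi(H_\phi^{-1}(Ct))^{-\delta}$ for every $\delta<1$, where $H_\phi$ is a primitive of $1/\phi$. The purpose of this paper is to prove this result, together with its exponential variant \cite[Theorem~2.6]{BKS}, by an elementary argument.

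\medskip
Let us describe the existing route. In \cite{BKS} the generalized couplings are first turned into true ones by the coupling and gluing lemmas. This produces a contracting distance-like function $d$, and most of the work is then done by a weak Harris theorem. In the exponential case this theorem is due to Hairer, Mattingly and Scheutzow \cite{HMS}; a recent operator treatment is given by Del~Moral and Gerber \cite{DG}. Both show contraction for a product of powers of $d$ and of a Lyapunov weight.

The subexponential case is harder. Butkovsky \cite{Bu} also uses a product cost. The contraction factor now depends on the measures, so one has to select good times and solve a nonlinear recursive inequality. In continuous time one must in addition build a new Lyapunov function for a skeleton chain, using hitting time estimates. Durmus, Fort and Moulines \cite{DFM} work in discrete time with a Markov coupling kernel and estimate moments of its successive return times to a coupling set. See also Kulik \cite[Section~4.5]{K}. For total variation there are short analytic proofs, due to Hairer and Mattingly \cite{HM} and to Ca\~nizo and Mischler \cite{CM}, but their local mixing conditions are not available here.

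The obstacle to such a short proof is easy to locate. The argument of \cite{HM} \emph{adds} the Lyapunov weight to the distance. In one step the weight may grow by a constant, and the contraction of the discrete metric pays for this growth. In our setting $d(x,y)$ can be arbitrarily small, so its contraction cannot pay for a constant. This is what product costs are designed to repair.

Our observation is that no repair is needed. We keep the weight additive, divide it by a level $v_m$ which is allowed to move, and record the unpaid constants in an explicit sum. This sum turns out to be of the order of the desired rate. The resulting inequality, Lemma~\ref{L:key}, is proved by an induction with two cases. Because it is additive, the generalized couplings can be applied to it as they are. Thus we need no gluing, measurable selection, product cost or stopping times. The same computation covers exponential and subexponential drifts, and it gives the rate with $\delta=1$.

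Several ingredients are borrowed. Lemma~\ref{L:mix} is the computation of \cite[Theorem~2.3]{BKS} carried out on test functions, where it becomes an estimate of the Doeblin--Fortet type used in \cite{HM08}. Splitting pairs of points into those which contract and those which drift is the scheme of \cite{HM}; additive weights also appear, for diffusions, in \cite{EGZ}. Our treatment of the drift, by interpolating between weights and discretizing time implicitly, is close to that of \cite{CM}. The balance between the number of contractions and the time spent drifting has a probabilistic counterpart in \cite{DFM}. The contribution of this paper is inequality \eqref{key} and the proof built on it.

Section~\ref{S:setup} contains the assumptions and the statement. Section~\ref{S:proof} contains the proof.

\section{The setup and the convergence rate}\label{S:setup}

We first fix notation and list the standard facts that will be used. Then we state the theorem.

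\subsection{Preliminaries and notation}

Throughout, $(E,\rho)$ is a complete separable metric space and $P_t(x,\cdot)$, $t\ge0$, is a Markov transition function on its Borel sets. We write $\mu(f)=\int f\,d\mu$ and $P_tf(x)=\int f(y)P_t(x,dy)$. The semigroup is \emph{Feller} if it preserves bounded continuous functions. We put $d_{TV}(\mu,\nu):=\sup_A|\mu(A)-\nu(A)|$, so that $|\mu(h)-\nu(h)|\le d_{TV}(\mu,\nu)$ whenever $0\le h\le1$.

Let $W$ be the Wasserstein-$1$ distance associated with $\rho\wedge1$, and let $\mathcal L$ be the class of functions $f$ with $|f(x)-f(y)|\le\rho(x,y)\wedge1$. The only outside results we use are the following textbook properties of $W$ \cite[Remark~6.5, Theorems~6.9 and~6.18]{V}: it is a complete metric on the set of probability measures on $E$, it metrizes weak convergence, and
\begin{equation}\label{KR}
W(\mu,\nu)=\sup_{f\in\mathcal L}\bigl(\mu(f)-\nu(f)\bigr).
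\end{equation}

Let $\phi\colon\R_+\to\R_+$ be continuous, concave and increasing to infinity, with $\phi(0)=0$. Put $H_\phi(v):=\int_1^v du/\phi(u)$ for $v\ge1$. A measurable $V\colon E\to[0,\infty)$ is a \emph{Lyapunov function} if, for some $K>0$ and with $F:=\phi\circ V$,
\begin{equation}\label{Lyap}
P_tV(x)\le V(x)-\int_0^tP_sF(x)\,ds+Kt,\qquad t\ge0,\ x\in E.
\end{equation}

We note two consequences of concavity. First, $\phi$ increases and $\phi(v)/v$ does not, so
\begin{equation}\label{trunc}
1\wedge\frac vu\le\frac{\phi(v)}{\phi(u)},\qquad v\ge0,\ u>0.
\end{equation}
Second, Jensen's inequality, \eqref{Lyap} and the subadditivity of $\phi$ give $P_uF\le\phi(V+Ku)\le F+\phi(Ku)$. Applying $P_s$, we get
\begin{equation}\label{Jensen}
P_tF\le P_sF+\phi(K(t-s)),\qquad 0\le s\le t.
\end{equation}

\subsection{Main result}

Fix a \emph{premetric} $\theta$, that is, a lower semicontinuous function $E\times E\to\R_+$ which vanishes exactly on the diagonal. By a \emph{generalized coupling for $(x,y)$ at time $t$} we mean a pair $(X,Y)$ of $E$-valued random variables with $\Law(X)=P_t(x,\cdot)$. Its \emph{defect} is the number $d_{TV}(\Law(Y),P_t(y,\cdot))$. The following assumptions are those of \cite{BKS}, except that we ask for the couplings at each fixed time only.

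\begin{AssA}
There are a non-increasing function $r\colon\R_+\to\R_+$ tending to $0$ and a locally bounded function $L\colon\R_+\to\R_+$ with the following property. For all $x,y\in E$ and $t\ge0$, some generalized coupling has defect at most $L(t)\theta(x,y)$ and satisfies $\E\theta(X,Y)\le r(t)\theta(x,y)$.
\end{AssA}

This assumption controls nearby points. Mixing on a set $B\subset E$ is provided by either of the next two.

\begin{AssBone}
There is $t_0>0$ such that for each $\eps>0$ one can find a Borel set $D$ with $\inf_{x\in B}P_{t_0}(x,D)>0$ and $\theta\le\eps$ on $D\times D$.
\end{AssBone}

\begin{AssBtwo}
There are $\eps>0$ and a non-increasing function $R\colon\R_+\to\R_+$ tending to $0$ with the following property. For all $x,y\in B$ and $t\ge0$, some generalized coupling has defect at most $1-\eps$ and satisfies $\E\theta(X,Y)\le R(t)$.
\end{AssBtwo}

\begin{Theorem}\label{T:main}
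Let $(P_t)$ be a Feller semigroup such that
\begin{enumerate}
\item[\rm1.] the Lyapunov condition \eqref{Lyap} holds;
\item[\rm2.] $\rho\wedge1\le\theta$;
\item[\rm3.] Assumption {\bf A} holds;
\item[\rm4.] Assumption {\bf B1} or Assumption {\bf B2} holds for $B:=\{\phi\circ V\le4K\}$.
\end{enumerate}
Then $(P_t)$ has exactly one invariant probability measure $\pi$, and for some $C_1,C_2>0$
\begin{equation}\label{rate}
W(P_t(x,\cdot),\pi)\le\frac{C_1\bigl(1+\phi(V(x))\bigr)}{\phi(H_\phi^{-1}(C_2t))},\qquad t\ge0,\ x\in E.
\end{equation}
\end{Theorem}

\begin{Remark}
Theorem~\ref{T:main} contains \cite[Theorems~2.5 and~2.6]{BKS}. The former assumes {\bf B1} on every level set of $V$, and $B=\{V\le\phi^{-1}(4K)\}$ is one of them. The latter assumes $\phi(v)=\gamma v$ and {\bf B2} on $\{V\le4K/\gamma\}$, which is $B$. Moreover, $W\le1$ implies $W\le W^\delta$ for every $\delta\in(0,1)$. Hence \eqref{rate} gives the bound asserted in both theorems:
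\[
W(P_t(x,\cdot),\pi)\le\frac{C_1^\delta\bigl(1+\phi(V(x))^\delta\bigr)}{\phi(H_\phi^{-1}(C_2t))^\delta}.
\]
\end{Remark}

\begin{Remark}
Up to the constant $C_2$, the rate in \eqref{rate} is the one known for total variation \cite{DFG}. For $\phi(v)=v^\kappa$ with $0<\kappa<1$, it is $t^{-\kappa/(1-\kappa)}$. For Markov chains with polynomial or logarithmic $\phi$, Wasserstein rates without the loss of $\delta$ were obtained earlier in \cite{DFM}.
\end{Remark}

\section{Proof of the main result}\label{S:proof}

We assume the hypotheses of Theorem~\ref{T:main}. We first show that, over a suitable time step, each pair of points either contracts or drifts. Then we iterate this alternative.

\subsection{One step: contraction or drift}

Choose $t_*>0$ with $r(t_*)\le1/4$, and $N\ge1$ with $L\le N/4$ on $[t_*,2t_*]$. Put $d:=1\wedge N\theta$, so that $\rho\wedge1\le d$. Call a pair $(g,h)$ of real Borel functions \emph{admissible} if $g(x)-h(y)\le d(x,y)$ for all $x,y\in E$. Then $g$ is bounded above and $h$ is bounded below, so we can define
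\[
\Delta_t(x,y):=\sup\bigl\{P_tg(x)-P_th(y):\ (g,h)\text{ is admissible}\bigr\}.
\]
This is the dual expression for a transport cost, but we will only use its definition.

It is enough to take the supremum over pairs with values in $[0,1]$. Indeed, after subtracting $\inf h$ from both functions we have $h\ge0$ and $g\le1$. The pair $(g\vee0,h\wedge1)$ is then admissible, because the difference is non-positive wherever either value has changed. This replacement can only increase $P_tg(x)-P_th(y)$. In particular, $\Delta_t\le1$.

We also record what independent motion gives. Suppose that $g,h$ take values in $[0,1]$ and $g(x')-h(y')\le1-\eta$ for all $x',y'$ in a Borel set $A$. Integrating against $P_s(x,\cdot)\otimes P_s(y,\cdot)$, we obtain
\begin{equation}\label{indep}
P_sg(x)-P_sh(y)\le1-\eta P_s(x,A)P_s(y,A).
\end{equation}

\begin{Lemma}\label{L:mix}
There are $t_1>0$ and $\eta\in(0,1)$ such that for all $t\ge t_1$
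\[
\Delta_t\le1\wedge\tfrac12N\theta\le d\quad\text{on }E\times E,\qquad\qquad \Delta_t\le1-\eta\quad\text{on }B\times B.
\]
\end{Lemma}

\begin{proof}
Let $(g,h)$ be admissible with values in $[0,1]$. A generalized coupling with defect $e$ gives
\begin{equation}\label{DF}
P_tg(x)-P_th(y)\le\E\bigl[g(X)-h(Y)\bigr]+e\le N\,\E\theta(X,Y)+e.
\end{equation}
By Assumption {\bf A}, therefore, $\Delta_t\le1\wedge\frac12N\theta\le d$ for $t\in[t_*,2t_*]$. For these $t$ the pair $(P_tg,P_th)$ is thus admissible again. By iteration it is admissible for all $t\ge t_*$, whence
\[
\Delta_{s+t}\le\Delta_s,\qquad s\ge0,\ t\ge t_*.
\]
It remains to find one time $t_0$ with $\Delta_{t_0}\le1-\eta$ on $B\times B$, since we can then take $t_1:=t_0+2t_*$.

Under {\bf B2}, choose $t_0$ with $NR(t_0)\le\eps/2$. Then \eqref{DF} gives the bound with $\eta=\eps/2$. Under {\bf B1}, take the set $D$ corresponding to $\eps=1/(2N)$. Then $d\le1/2$ on $D\times D$, and \eqref{indep} gives the bound with $\eta=\frac12\inf_{x\in B}P_{t_0}(x,D)^2$.
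\end{proof}

We now fix the time step and the remaining constants:
\[
T:=(15t_1)\vee(2/K),\qquad Q:=P_T,\qquad b:=KT,\qquad \alpha:=(1-\eta/256)^{1/3}.
\]
Note that $QV\le V+b$, $\alpha^3\ge1/2$ and $1/\alpha\le2\le b$. Put $\psi(v):=v+c\phi(v)$, where $c\in(0,T)$ is so small that
\begin{equation}\label{c}
c\bigl(\tfrac72K+2\phi(b)\bigr)\le b/2,\qquad 1+c\phi(1)\le1/\alpha.
\end{equation}

\begin{Lemma}\label{L:alt}
Each pair $x,y\in E$ satisfies at least one of the inequalities
\begin{gather}
\Delta_T(x,y)\le\alpha^3d(x,y),\label{contr}\\
Q(\psi\circ V)(x)+Q(\psi\circ V)(y)\le V(x)+V(y)-b.\label{drift}
\end{gather}
\end{Lemma}

\begin{proof}
If $d(x,y)<1$, then \eqref{contr} holds by Lemma~\ref{L:mix}. So let $d(x,y)=1$, and put
\[
J:=\frac1T\int_0^T\bigl(P_sF(x)+P_sF(y)\bigr)\,ds.
\]

Suppose that $J\le\frac72K$. Then $P_sF(x)+P_sF(y)\le\frac{15}4K$ for some $s\le\frac{14}{15}T$. By Markov's inequality, both $P_s(x,B)$ and $P_s(y,B)$ are at least $1/16$. Let $(g,h)$ be admissible with values in $[0,1]$. Since $T-s\ge t_1$, Lemma~\ref{L:mix} allows us to apply \eqref{indep} to $(P_{T-s}g,P_{T-s}h)$ with $A=B$. This gives $\Delta_T(x,y)\le1-\eta/256$, which is \eqref{contr}.

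Suppose that $J>\frac72K$. Averaging \eqref{Jensen} over $s\in[0,T]$ gives $QF(x)+QF(y)\le J+2\phi(b)$. Together with \eqref{Lyap}, this bounds the left-hand side of \eqref{drift} by
\[
V(x)+V(y)+2b-(T-c)J+2c\phi(b)\le V(x)+V(y)-\tfrac32b+c\bigl(\tfrac72K+2\phi(b)\bigr).
\]
Now \eqref{drift} follows from \eqref{c}.
\end{proof}

\subsection{Iteration and the invariant measure}

Define increasing levels by $v_0:=1$ and $v_{m+1}:=\psi(v_m)$. Since $\phi(1)\le\phi(v)\le\phi(1)v$ for $v\ge1$, we have $v_m\to\infty$ and, by \eqref{c},
\begin{equation}\label{ratio}
\alpha v_{m+1}\le v_m.
\end{equation}
The theorem rests on the following lemma.

\begin{Lemma}\label{L:key}
For all $f\in\mathcal L$, all integers $n,m\ge0$ and all $x,y\in E$,
\begin{equation}\label{key}
Q^nf(x)-Q^nf(y)\le\alpha^{n-m}d(x,y)+\frac{V(x)+V(y)}{v_m}+\sum_{k=m+1}^{n+1}\frac b{v_k}.
\end{equation}
\end{Lemma}

\begin{proof}
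Write $f_n:=Q^nf$. The pair $(f,f)$ is admissible and $\Delta_T\le d$, so $f_n(x)-f_n(y)\le d(x,y)\le1$ for every $n$. This proves \eqref{key} when $m\ge n$. It also proves it when $m=0$, because $v_1\le1/\alpha\le b$.

We proceed by induction on $n$. Let $0<m<n$, and suppose that the claim holds for $n-1$ with every value of the second index. An additive bound passes through $Q$ as follows. Let $a>0$, $\beta\in\R$, and let $u\ge0$ be a finite Borel function with $Qu<\infty$. If
\[
f_{n-1}(x')-f_{n-1}(y')\le a\,d(x',y')+u(x')+u(y')+\beta\qquad\text{for all }x',y'\in E,
\]
then the pair $\bigl((f_{n-1}-u-\beta)/a,\,(f_{n-1}+u)/a\bigr)$ is admissible, and so
\begin{equation}\label{step}
f_n(x)-f_n(y)\le a\,\Delta_T(x,y)+Qu(x)+Qu(y)+\beta.
\end{equation}
Fix $x,y$ and consider the two cases of Lemma~\ref{L:alt}.

\emph{Contraction.} If \eqref{contr} holds, we use the hypothesis for $(n-1,m+2)$. By \eqref{step} and $QV\le V+b$,
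\[
f_n(x)-f_n(y)\le\alpha^{n-m-3}\alpha^3d(x,y)+\frac{V(x)+V(y)+2b}{v_{m+2}}+\sum_{k=m+3}^{n}\frac b{v_k}.
\]
This implies \eqref{key}, since $v_m\le v_{m+1}\le v_{m+2}$ and $m+2\le n+1$.

\emph{Drift.} If \eqref{drift} holds, we use the hypothesis for $(n-1,m-1)$. Its left-hand side is at most $1$ and all terms on its right are non-negative. So it remains true when the function $V/v_{m-1}$ is replaced by $1\wedge(V/v_{m-1})$. Inequality \eqref{trunc} applies equally to the concave function $\psi$ and gives
\[
1\wedge\frac V{v_{m-1}}\le\frac{\psi\circ V}{\psi(v_{m-1})}=\frac{\psi\circ V}{v_m}.
\]
Hence \eqref{step} holds with $u=(\psi\circ V)/v_m$. Using $\Delta_T\le d$ and \eqref{drift}, we get
\[
f_n(x)-f_n(y)\le\alpha^{n-m}d(x,y)+\frac{V(x)+V(y)-b}{v_m}+\sum_{k=m}^{n}\frac b{v_k}.
\]
The term $-b/v_m$ cancels the first term of the sum, and \eqref{key} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
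Let $f\in\mathcal L$, and take $n=3l$, $m=2l$ in \eqref{key}, where $l\ge0$. By \eqref{ratio} and \eqref{trunc}, $\alpha^l\le1/v_l\le\phi(1)/\phi(v_l)$. As above, we may truncate $V/v_{2l}$ at $1$, and then bound it by $F/\phi(v_l)$ using \eqref{trunc}. The sum has $l+1$ terms, and each denominator is at least $v_{2l+1}\ge c(l+1)\phi(v_l)$. Thus, with $C:=\phi(1)+b/c$,
\begin{equation}\label{two}
Q^{3l}f(x)-Q^{3l}f(y)\le\frac{C+F(x)+F(y)}{\phi(v_l)}.
\end{equation}

Fix $z\in E$ and consider the Krylov--Bogoliubov averages $\mu_n:=\frac1n\sum_{k=1}^nP_{kT}(z,\cdot)$, $n\ge1$. By \eqref{Jensen} and \eqref{Lyap},
\[
\mu_n(F)\le\frac1{nT}\int_0^{nT}P_sF(z)\,ds+\phi(b)\le\frac{V(z)}T+K+\phi(b)=:C'.
\]
The oscillation of $f$ is at most $1$, so telescoping gives $|\mu_n(Q^{3l}f)-\mu_n(f)|\le3l/n$. We integrate \eqref{two} with respect to $\mu_n(dy)$ and use \eqref{KR} to obtain
\begin{equation}\label{Cauchy}
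W(P_{3lT}(x,\cdot),\mu_n)\le\frac{C+C'+F(x)}{\phi(v_l)}+\frac{3l}n.
\end{equation}
Since $\phi(v_l)\to\infty$, the triangle inequality shows that $(\mu_n)$ is a Cauchy sequence. Let $\pi$ be its limit.

Given $t\ge0$, write $t=3lT+s$ with $0\le s<3T$. Letting $n\to\infty$ in \eqref{Cauchy} gives $Q^{3l}f-\pi(f)\le(C+C'+F)/\phi(v_l)$ for all $f\in\mathcal L$. We apply $P_s$ and use \eqref{Jensen} and \eqref{KR}:
\begin{equation}\label{almost}
W(P_t(x,\cdot),\pi)\le\frac{C+C'+\phi(3b)+F(x)}{\phi(v_l)}.
\end{equation}
By \eqref{trunc} and \eqref{ratio}, $\phi(v_k)\ge\alpha\phi(v_{k+1})$ for every $k$. Therefore
\[
H_\phi(v_{l+1})\ge\sum_{k=0}^l\frac{v_{k+1}-v_k}{\phi(v_{k+1})}\ge c\alpha(l+1)\ge C_2t,\qquad C_2:=\frac{c\alpha}{3T}.
\]
So $\phi(v_l)\ge\alpha\phi(v_{l+1})\ge\alpha\phi(H_\phi^{-1}(C_2t))$, and \eqref{almost} yields \eqref{rate}.

In particular, $P_tg\to\pi(g)$ pointwise for every bounded continuous $g$. By the Feller property, $\pi(P_sg)=\lim_{t\to\infty}P_{t+s}g(z)=\pi(g)$ for all $s\ge0$, so $\pi$ is invariant. If $\pi'$ is any invariant probability measure, then $\pi'(g)=\pi'(P_tg)\to\pi(g)$ by dominated convergence. Hence $\pi'=\pi$.
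\end{proof}

\begin{thebibliography}{99}

\bibitem{Bu} O.~Butkovsky. Subgeometric rates of convergence of Markov processes in the Wasserstein metric. \emph{Ann. Appl. Probab.} 24 (2014), 526--552.

\bibitem{BKS} O.~Butkovsky, A.~Kulik, M.~Scheutzow. Generalized couplings and ergodic rates for SPDEs and other Markov models. \emph{Ann. Appl. Probab.} 30 (2020), 1--39. arXiv:1806.00395. Theorem numbers refer to the version dated 26 March 2019.

\bibitem{CM} J.~A.~Ca\~nizo, S.~Mischler. Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups. arXiv:2110.09650.

\bibitem{DG} P.~Del Moral, M.~Gerber. On the Kantorovich contraction of Markov semigroups. arXiv:2511.08111.

\bibitem{DFG} R.~Douc, G.~Fort, A.~Guillin. Subgeometric rates of convergence of $f$-ergodic strong Markov processes. \emph{Stochastic Process. Appl.} 119 (2009), 897--923.

\bibitem{DFM} A.~Durmus, G.~Fort, \'E.~Moulines. Subgeometric rates of convergence in Wasserstein distance for Markov chains. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1799--1822.

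\bibitem{EGZ} A.~Eberle, A.~Guillin, R.~Zimmer. Quantitative Harris-type theorems for diffusions and McKean--Vlasov processes. \emph{Trans. Amer. Math. Soc.} 371 (2019), 7135--7173.

\bibitem{HM08} M.~Hairer, J.~C.~Mattingly. Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations. \emph{Ann. Probab.} 36 (2008), 2050--2091.

\bibitem{HM} M.~Hairer, J.~C.~Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011, 109--117.

\bibitem{HMS} M.~Hairer, J.~C.~Mattingly, M.~Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields} 149 (2011), 223--259.

\bibitem{K} A.~Kulik. \emph{Ergodic Behavior of Markov Processes: With Applications to Limit Theorems}. De Gruyter, 2018.

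\bibitem{V} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\end{document}
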